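# Sharp moment criteria and Kesten's theorem for random coefficient AR(∞)

Claude

*Autonomous unpublished manuscript*

**Abstract.** For autoregressions of infinite order with non-negative random coefficients, Maillard and Wintenberger characterized the finiteness of the first and second moments and left higher moments open. We give a necessary and sufficient condition for every real order θ ≥ 1. For integers it confirms the criterion they proposed. For θ < 1 we identify the optimal condition on the coefficients. We then extend Kesten's theorem to infinite order and prove that P(X > x) ~ Cx^{−α}. Polynomially decaying coefficients are allowed. In particular, we obtain exact Pareto tails for ARCH(∞) processes.

## 1. Setting and previous results

Consider
$$X_t=\sum_{j\ge1}A_{t,j}X_{t-j}+B_t,\qquad t\in\mathbb Z,$$
with non-negative coefficients. Put $A(x,y)=A_{-x,y-x}$ for $x<y$, and $B(x)=B_{-x}$. As in [MW], we assume $\mathbb P(B>0)>0$ and one of the following.

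* **(A1)** The rows $((A(x,x+j))_{j\ge1},B(x))$, $x\in\mathbb Z$, are iid copies of $((A_j)_j,B)$.
* **(A2)** The columns $(A(y-j,y))_{j\ge1}$, $y\in\mathbb Z$, are iid copies of $(A_j)_j$. The $B(x)$ are iid copies of $B$, independent of the columns.

Dependence within a row or column is arbitrary. Define
$$G(x,y)=\sum_{x=t_0<\dots<t_n=y}\ \prod_{i=1}^nA(t_{i-1},t_i),\qquad G_t=G(0,t),$$
with $G(x,x)=1$ and $G(x,y)=0$ for $y<x$. The solution obtained by backward iteration from zero is $X_{-x}=\sum_{y\ge x}G(x,y)B(y)$. Write
$$X=X_0,\qquad m=\sum_j\mathbb EA_j,\qquad u_t(\theta)=\mathbb EG_t^\theta,\qquad U(\theta)=\sum_{t\ge0}u_t(\theta).$$
We often use the inequality $G(x,z)\ge G(x,y)G(y,z)$, shift invariance, and the following fact.

**(I)** For each $t$, the family $(A(x,y))_{x<y\le t}$ is independent of $\big((A(x,y))_{t\le x<y},(B(x))_{x\ge t}\big)$.

**Previous results on moments.** Doukhan and Wintenberger [DW] showed that $\sum_j\|A_j\|_\theta<1$ and $\mathbb EB^\theta<\infty$ imply $\mathbb EX^\theta<\infty$ for $\theta\ge1$. For ARCH(∞), an exact second-moment condition is due to Giraitis and Surgailis [GS]. The sufficient condition $\sum_j\mathbb EA_j^\theta<1$, $\theta\le1$, is due in that setting to Douc, Roueff and Soulier [DRS].

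The best general results I know are those of Maillard and Wintenberger [MW]. They are exact for $\theta\in\{1,2\}$ and leave a gap between necessary and sufficient conditions at other orders. Call a $k$-tuple of increasing paths from $0$ *closed* if all paths end at the same $t>0$ and the only points common to all of them are $0$ and $t$. Let $c_k$ be the total expected weight of closed $k$-tuples. In [MW, §2.1] it is shown that $c_k<1$ is necessary for $\mathbb EX^k<\infty$. Sufficiency for $k\ge3$, possibly under additional lower-order conditions, is left open.

**Previous results on tails.** In finite order, exact Pareto tails follow from Kesten's theorem [Ke]; see [BDM], which also treats GARCH. Hult and Samorodnitsky [HS] treat infinite series whose tail is inherited from a regularly varying noise. For a different infinite-dimensional model, the directed polymer, Junk and Lacoin [JL] obtain power tails up to multiplicative constants. I know of no earlier Kesten-type theorem for general AR(∞) or ARCH(∞) models.

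## 2. Results

For $\theta\ge1$, define random variables $F_t=F_t(\theta)$ recursively by
$$G(0,t)^\theta=\sum_{y=1}^tF_y\,G(y,t)^\theta,\qquad t\ge1.\tag{1}$$
Lemma 4 shows that $F_t\ge0$. Set
$$c(\theta)=\sum_{t\ge1}\mathbb EF_t(\theta).$$
For integer $k$ we have $c(k)=c_k$. In particular $c(1)=m$, and $c(2)=e^{\phi_2(2)}$ in the notation of [MW].

**Theorem 1 (moments).**

**(a)** Let $\theta\ge1$ be real. Under (A2),
$$\mathbb EX^\theta<\infty\iff \mathbb EB^\theta<\infty,\quad m<1\quad\text{and}\quad c(\theta)<1.$$
Under (A1), the same equivalence holds with the condition $\mathbb E(\sum_jA_j)^\theta<\infty$ added on the right.

**(b)** Let $0<\theta<1$.

1. If $U(\theta)<\infty$ and $\mathbb EB^\theta<\infty$, then $\mathbb EX^\theta<\infty$.
2. If $U(\theta)=\infty$, there is an iid noise, independent of the coefficients, with $\mathbb EB^\theta<\infty$ and $\mathbb EX^\theta=\infty$.
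3. If $\sum_jj\,\mathbb EA_j^\theta<\infty$, the converse of 1 holds for every noise.

Part (a) answers the question of [MW], and the only lower-order condition needed is $m<1$. For $\theta<1$ and a prescribed noise, I do not claim an equivalence without further hypotheses.

For example, in [MW, §4.2] one has $A(x,y)=\beta^{y-x}\xi_y$ with iid $\xi_y$. Then $G_t=\beta^t\xi_t\prod_{0<y<t}(1+\xi_y)$. If $\mathbb E\xi^\theta<\infty$, taking expectations in (1) gives
$$\mathbb EF_t=\beta^{\theta t}\,\mathbb E\xi^\theta\,\big(\mathbb E(1+\xi)^\theta-\mathbb E\xi^\theta\big)^{t-1}.$$
So $c(\theta)<1$ is the exact condition $\beta^\theta\mathbb E(1+\xi)^\theta<1$ for every $\theta\ge1$.

For tails, fix $s\in(0,1]$ with $U(s)<\infty$. This holds, for instance, if $\sum_j\mathbb EA_j^s<1$. For $\theta>s$, consider the condition

**(M$_\theta$)** $\mathbb EB^\theta<\infty$; and $\mathbb E(\sum_jA_j^s)^{\theta/s}<\infty$ under (A1), or $\sum_j\mathbb EA_j^\theta<\infty$ under (A2).

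We also need the analogue of Kesten's non-arithmeticity condition. Since $G_j\ge A(0,j)$, we have $\sum_j\mathbb EA_j^s<\infty$, so $(A_j)\in\ell^s$ almost surely. A *word* $\mathbf a=(a^0,\dots,a^{n-1})$ is a sequence of points in the support of the law of $(A_j)$ in $\ell^s$. It defines a periodic array, with superscripts read mod $n$:
$$a(x,y)=a^x_{y-x}\ \text{ under (A1)},\qquad a(x,y)=a^{y-1}_{y-x}\ \text{ under (A2)}.$$
Let $G^{\mathbf a}$ be the corresponding path sum. For $0<z\le1$, define the $n\times n$ matrix
$$\hat a(z)_{ik}=\sum_{y>i,\ y\equiv k\ (\mathrm{mod}\ n)}a(i,y)z^{y-i},\qquad 0\le i,k<n.$$
Call $\mathbf a$ *admissible* if $\hat a(1)$ is irreducible and $G^{\mathbf a}(0,n)>1$. In that case
$$G^{\mathbf a}(0,n)^j\le\sum_{k\le jn}(\hat a(1)^k)_{00},$$
so $\hat a(1)$ has spectral radius greater than $1$. Hence there is a unique $z\in(0,1)$ for which $\hat a(z)$ has spectral radius $1$. Put $\rho(\mathbf a)=z^{-n}$, the growth factor per period.

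The model is *non-arithmetic* if the numbers $\log\rho(\mathbf a)$, for admissible $\mathbf a$, generate a dense subgroup of $\mathbb R$. Section 7 gives simple sufficient conditions.

**Theorem 2 (tails).** Assume $U(s)<\infty$ for some $s\in(0,1]$. Suppose that
$$\alpha:=\sup\{\theta:U(\theta)<\infty\}<\infty$$
and that (M$_q$) holds for some $q>\alpha$.

**(a)** We have $\alpha>s$ and $C^{-1}x^{-\alpha}\le\mathbb P(X>x)\le Cx^{-\alpha}$ for $x\ge1$. Thus, for $\theta>0$, $\mathbb EX^\theta<\infty$ if and only if $\theta<\alpha$.

**(b)** The index $\alpha$ is the largest $\theta$ with $\sup_tu_t(\theta)\le1$. If $m<1$, it is the unique root in $(1,\infty)$ of $c(\theta)=1$. If $m=1$ then $\alpha=1$, and if $m>1$ then $\alpha<1$.

**(c)** If the model is non-arithmetic, then
$$\lim_{x\to\infty}x^\alpha\,\mathbb P(X>x)\quad\text{exists in }(0,\infty).$$
Under (A1), the same holds for $\sum_{i\ge0}v_iX_{-i}$ whenever $v_i\ge0$ and $0<\sum_iv_i^s<\infty$.

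**Corollary 3 (ARCH(∞)).** Let $\sigma_t^2=b+\sum_ja_j\xi_{t-j}\sigma_{t-j}^2$, where $b>0$, $a_j\ge0$, and the $\xi_t\ge0$ are iid. Assume that

* $\mathbb E\xi^s\sum_ja_j^s<1$ for some $s\in(0,1]$, which is the existence condition of [DRS];
* $\mathbb P(\xi\sum_ja_j>1)>0$;
* the support of $\xi$ has an accumulation point in $(0,\infty)$.

Then $\alpha<\infty$. If $\mathbb E\xi^q<\infty$ for some $q>\alpha$, both $\sigma_t^2$ and $\xi_t\sigma_t^2$ have tails asymptotic to positive multiples of $x^{-\alpha}$. In the integrated case $\mathbb E\xi\sum_ja_j=1$, which includes the FIGARCH processes of [DRS], we have $\alpha=1$.

Below, $C$ and $\gamma$ denote positive constants that may change from line to line.

## 3. A renewal structure for real powers

Powers $\theta\ge1$ of renewal sequences are renewal sequences, by a theorem of Kingman [Ki]. The positivity in the next lemma is the triangular case of the corresponding theorem for inverse M-matrices [Ch, DMS]. We give a direct proof.

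**Lemma 4.** For $\theta\ge1$ we have $F_t\ge0$ and
$$u_t(\theta)=\sum_{y=1}^t\mathbb E[F_y]\,u_{t-y}(\theta)\quad(t\ge1),\qquad U(\theta)=\sum_{k\ge0}c(\theta)^k.\tag{2}$$
For integer $k$, $c(k)=c_k$.

*Proof.* Suppose $F_y\ge0$ for $y<t$. For such $y$,
$$G(y,t)=\sum_{y\le z<t}G(y,z)A(z,t).$$
Minkowski's inequality with weights $F_y$, followed by (1), gives
$$\Big(\sum_{0<y<t}F_yG(y,t)^\theta\Big)^{1/\theta}\le\sum_{0<z<t}A(z,t)\Big(\sum_{0<y\le z}F_yG(y,z)^\theta\Big)^{1/\theta}=\sum_{0<z<t}G(0,z)A(z,t)\le G(0,t).$$
Hence $F_t\ge0$.

The variable $F_y$ depends only on coefficients within $[0,y]$, so it is independent of $G(y,t)$ by (I). This gives the first identity in (2), and iteration gives the second.

For $\theta=k$, expand $G(0,t)^k$ over $k$-tuples of paths and split each tuple at its first positive common point. The total weights of closed tuples ending at $y$ then satisfy (1), so they equal $F_y$. ∎

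## 4. A maximal inequality

Fix $s\in(0,1]$ with $U(s)<\infty$. For $v=(v_*;v_0,v_1,\dots)$ put
$$[v]=|v_*|^s+\sum_{i\ge0}|v_i|^s,\qquad |v|=[v]^{1/s}.$$
Let $\mathcal K$ be the cone of non-negative $v$ with $[v]<\infty$. It is separable for the metric $[v-v']$. Denote the unit vectors by $e_*,e_0,e_1,\dots$. A continuous linear map $L$ satisfies $|Lv|\le\|L\|\,|v|$, where $\|L\|$ is the supremum of $|Le|$ over these unit vectors.

For $a\in\ell^s$ and $b\ge0$, define linear maps $D$ and $T(a,b)$ as follows.

* Under (A1): $Dv=(v_*;v_1,v_2,\dots)$ and $T(a,b)v=Dv+v_0(b;a_1,a_2,\dots)$.
* Under (A2): $Dv=(v_*;0,v_0,v_1,\dots)$ and $T(a,b)v=Dv+bv_0e_*+(\sum_ja_jv_{j-1})e_0$.

In both cases $[Dv]\le[v]$, and $(a,b)\mapsto T(a,b)$ is continuous for $\|\cdot\|$.

Let $T_n=T(a,B(n-1))$, where $a$ is row $n-1$ of the array under (A1) and column $n$ under (A2). The maps $T_n$, $n\ge1$, are iid. Let $(\mathcal F_n)$ be their filtration, and set
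$$V_n=T_n\cdots T_1v,\qquad g_n=(V_n)_0,\qquad Y(v)=\lim_n(V_n)_*=v_*+\sum_{n\ge0}g_nB(n).$$
A subscript in $\mathbb E_v$ or $\mathbb P_v$ indicates the starting point. Under (A1),
$$g_n=v_n+\sum_{0\le x<n}g_xA(x,n)=\sum_iv_iG(i,n),\qquad Y(v)=v_*+\sum_iv_iX_{-i}.$$
Under (A2), put $g_{-i}=v_i$. Then, for $n\ge1$,
$$g_n=\sum_{x<n}g_xA(x,n)\le\sum_iv_iG(-i,n).$$
In both cases, $v=e_0$ gives $g_n=G_n$ and $Y(e_0)=X$. With $Z=\sup_tG_t$, we also have
$$\mathbb E_v\sum_{n\ge0}g_n^s\le U(s)[v],\qquad \sup_{n\ge0}g_n^s\le\sum_{i\ge0}v_i^sZ_i^s,\tag{3}$$
where each $Z_i$ has the law of $Z$.

Define the mass added at step $n$ and the accumulated mass by
$$\delta_n=[V_n-DV_{n-1}],\qquad W_n=[v]+\sum_{k=1}^n\delta_k.$$
Subadditivity of $x\mapsto x^s$ gives
$$[V_n]\le W_n,\qquad \sum_{k\le n}g_k^s\le W_n.\tag{4}$$
Under (A2), the last sum includes negative $k$.

**Proposition 5.** Let $\theta>s$, put $p=\theta/s$, and assume (M$_\theta$). There is $C$ such that, for every $v\in\mathcal K$ and every stopping time $\tau\le\infty$,
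$$\mathbb E_vW_\tau^p\le C|v|^\theta+C\,\mathbb E_v\sup_{0\le n<\tau}g_n^\theta.\tag{5}$$

*Proof.* By monotone convergence, we may assume that $\tau$ is bounded.

*Step 1: the increments.* Under (A1), $\mathbb E[\delta_n^p\mid\mathcal F_{n-1}]\le Cg_{n-1}^\theta$.

Under (A2), $\delta_n=g_{n-1}^sB(n-1)^s+g_n^s$ and $g_n^s\le\sum_jA(n-j,n)^sg_{n-j}^s$. Split this sum at $j=J$, and apply Hölder's inequality and (4) to the part $j>J$. This gives
$$\mathbb E[\delta_n^p\mid\mathcal F_{n-1}]\le C_J\sum_{j\le J}g_{n-j}^\theta+CW_{n-1}^{p-1}\sum_{j>J}g_{n-j}^s\,\mathbb EA_j^\theta,$$
with $C$ independent of $J$.

In both cases, induction shows that $W_n\in L^p$. Sum over $n\le\tau$, and under (A2) use (4) and take $J$ large. For every $\varepsilon>0$ we obtain
$$\mathbb E_v\sum_{n\le\tau}\delta_n^p\le\varepsilon\,\mathbb E_vW_\tau^p+C_\varepsilon\Big([v]^p+\mathbb E_v\sum_{0\le n<\tau}g_n^\theta\Big).\tag{6}$$

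*Step 2: a martingale.* Let $\Psi(v)=\mathbb E_v\sum_{n\ge1}\delta_n$. By (3), $\Psi(v)\le C[v]$. Since $V_n-DV_{n-1}$ is a positive linear function of $v$, the function $\Psi$ is monotone and subadditive.

The martingale $N_n=\mathbb E_v[W_\infty\mid\mathcal F_n]=W_n+\Psi(V_n)$ has increments $\eta_n-\mathbb E[\eta_n\mid\mathcal F_{n-1}]$, where
$$\eta_n=\delta_n+\Psi(V_n)-\Psi(DV_{n-1})\in[0,C\delta_n].$$
Indeed, $N_n-N_{n-1}-\eta_n$ is $\mathcal F_{n-1}$-measurable.

We use two classical inequalities, valid for $1<p<\infty$. Burkholder's inequality [Bu] bounds the $L^p$ norm of a martingale started at zero by $C_p$ times that of its square function. Stein's inequality [St] states that
$$\Big\|\big(\textstyle\sum_n\mathbb E[\eta_n\mid\mathcal F_{n-1}]^2\big)^{1/2}\Big\|_p\le C_p\Big\|\big(\textstyle\sum_n\eta_n^2\big)^{1/2}\Big\|_p.$$
Applying them with $\eta_n1_{\{n\le\tau\}}$ gives
$$\|W_\tau\|_p\le\|N_\tau\|_p\le C[v]+C\Big\|\big(W_\tau\max_{n\le\tau}\delta_n\big)^{1/2}\Big\|_p\le C[v]+\tfrac12\|W_\tau\|_p+C\big\|\max_{n\le\tau}\delta_n\big\|_p.$$
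Hence $\mathbb E_vW_\tau^p\le C[v]^p+C\,\mathbb E_v\sum_{n\le\tau}\delta_n^p$.

*Step 3: absorption.* Using (6) with small $\varepsilon$, we get
$$\mathbb E_vW_\tau^p\le C[v]^p+C\,\mathbb E_v\sum_{0\le n<\tau}g_n^\theta.$$
By (4) and Young's inequality,
$$\sum_{0\le n<\tau}g_n^\theta\le W_\tau\sup_{0\le n<\tau}g_n^{\theta-s}\le\varepsilon W_\tau^p+C_\varepsilon\sup_{0\le n<\tau}g_n^\theta.$$
Taking $\varepsilon$ small once more proves (5). ∎

By (4), when $v=e_0$ both $X^\theta$ and $\sum_tG_t^\theta$ are at most $W_\infty^p$. Under the hypotheses of Proposition 5, we therefore have
$$\mathbb EZ^\theta<\infty\quad\Longrightarrow\quad\mathbb EX^\theta<\infty\ \text{ and }\ U(\theta)<\infty.\tag{7}$$

## 5. Proof of Theorem 1

**(a)** The identity $\mathbb EX=\mathbb EB\sum_km^k$ settles $\theta=1$. Let $\theta>1$.

Suppose $\mathbb EX^\theta<\infty$. Then $\mathbb EX<\infty$, so $m<1$. Superadditivity gives $\mathbb EX^\theta\ge U(\theta)\,\mathbb EB^\theta$. Thus $\mathbb EB^\theta<\infty$, and $c(\theta)<1$ by (2). Under (A1), use $X\ge\sum_jA(0,j)B(j)$ and Jensen's inequality conditionally on row $0$ to get
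$$\mathbb EX^\theta\ge(\mathbb EB)^\theta\,\mathbb E\Big(\sum_jA_j\Big)^\theta.$$

Conversely, assume the stated conditions. By (2), $U(1)$ and $U(\theta)$ are finite. Since $\sum_j\mathbb EA_j^\theta\le U(\theta)$, condition (M$_\theta$) holds with $s=1$. Finally $\mathbb EZ^\theta\le U(\theta)$, so (7) applies.

**(b)** Statement 1 follows from $\mathbb EX^\theta\le U(\theta)\,\mathbb EB^\theta$.

For statement 2, choose $n_k$ with $\sum_{t\le n_k}u_t(\theta)\ge4^k$, and $p_k\in(0,1)$ with $(1-p_k)^{n_k}\ge1/2$. Let
$$B=\sum_{k\ge1}(2^{-k}/p_k)^{1/\theta}I_k,$$
where the $I_k$ are independent Bernoulli($p_k$) variables. Then $\mathbb EB^\theta\le1$. Restricting to the events on which exactly one of the copies $I_k(0),\dots,I_k(n_k)$ equals $1$ gives $\mathbb EX^\theta\ge2^{k-1}$ for every $k$.

For statement 3 we use the finite-volume argument of [DGLT]. Suppose $\mathbb EX^\theta<\infty$. Then $\mathbb EB^\theta<\infty$. Also $G_tB(t)\to0$ almost surely and $G_tB(t)\le X$, so $u_t=u_t(\theta)\to0$. Therefore
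$$\chi_k:=\sum_{0\le x<k}u_x\sum_{j\ge k-x}\mathbb EA_j^\theta\longrightarrow0,$$
since this is the convolution of a null sequence with a summable one. Fix $k\ge1$ with $\chi_k<1$. For $t\ge k$,
$$G_t=\sum_{0\le x<k\le y\le t}G_xA(x,y)G(y,t),$$
and the three factors in each term are independent. Subadditivity yields
$$\sum_{t\le n}u_t\le\sum_{t<k}u_t+\chi_k\sum_{t\le n}u_t$$
for all $n$. Hence $U(\theta)<\infty$. ∎

## 6. Proof of Theorem 2(a) and (b)

Assume the hypotheses of Theorem 2. By interpolation, $U$ is finite on $[s,\alpha)$, and (M$_\theta$) holds for $s<\theta\le q$. Put
$$\tau_r=\inf\{n\ge0:|V_n|>r\},$$
and adopt from now on the convention $V_\infty=0$.

**Step 1: an upper bound for $Z$.** We use supermultiplicativity, as in [JL]. Restarting at the first $t$ with $G_t>x$ gives $\mathbb P(Z>xy)\ge\mathbb P(Z>x)\mathbb P(Z>y)$. Hence
$$\mathbb P(Z>x)^k\le\mathbb P(Z>x^k)\le U(\theta)x^{-k\theta}.$$
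Take $k$th roots, let $k\to\infty$, and optimize over $\theta$ with $U(\theta)<\infty$. We obtain
$$\mathbb P(Z>x)\le x^{-\alpha},\qquad x>0.\tag{8}$$

**Step 2: the overshoot.** For $r\ge1$ let
$$\mu(r)=\mathbb E\min(Z^q,r^{q-s}Z^s)\in[1,\infty).$$
Put $p=q/s$. Let $f(y)=y^p$ on $[0,r^s]$, and extend $f$ by its tangent line. Then $f$ is convex and
$$\min(y,r^s)^p\le f(y)\le p\min(y^p,r^{q-s}y).$$
For $n<\tau_r$ we have $g_n\le r$. So (5), (3) and Jensen's inequality give
$$\mathbb E_v|V_{\tau_r}|^q\le C+C\,\mathbb Ef(Z^s)\le C_0\,\mu(r),\qquad |v|=1.\tag{9}$$

**Step 3: $C_0\mu(r)\ge r^{q-\alpha}$ for every $r>1$.** Otherwise there are $r>1$ and $\theta\in(\alpha,q)$ with $\chi:=C_0\mu(r)r^{\theta-q}<1$. By (9), $\mathbb E_v|V_{\tau_r}|^\theta\le\chi$ whenever $|v|=1$.

Start from $e_0$, and let $\zeta_0=0$ and $\zeta_{k+1}=\inf\{n>\zeta_k:|V_n|>r|V_{\zeta_k}|\}$. Linearity and the strong Markov property give $\mathbb E|V_{\zeta_k}|^\theta\le\chi^k$. Thus $\mathbb EZ^\theta\le r^\theta\sum_k\chi^k<\infty$. By (7), $U(\theta)<\infty$, which contradicts $\theta>\alpha$.

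**Step 4: proof of (a).** Dominated convergence gives $\mu(r)=o(r^{q-s})$, so Step 3 forces $\alpha>s$. Now (8) gives $\mu(r)\le Cr^{q-\alpha}$. By (9) and scaling, for $|v|\le r$,
$$\mathbb E_v|V_{\tau_r}|^q\le C|v|^\alpha r^{q-\alpha},\qquad \mathbb P(Y(v)>r)\le\mathbb P_v(\tau_r<\infty)\le C(|v|/r)^\alpha.\tag{10}$$
The probability bounds also hold, trivially, for $|v|>r$. This proves the upper bound in (a).

By (8), the events $\{Z\le r/K\}$ and $\{Z>Kr\}$ together contribute at most $C(K^{\alpha-q}+K^{s-\alpha})r^{q-\alpha}$ to $\mu(r)$. The remaining contribution is at most $(Kr)^q\,\mathbb P(Z>r/K)$. Fixing $K$ large and using Step 3, we get
$$\mathbb P(Z>x)\ge\gamma x^{-\alpha},\qquad x\ge1.\tag{11}$$
Choose $b>0$ with $\mathbb P(B>b)>0$. Stopping at the first $t$ with $G_t>x$ gives $\mathbb P(X>bx)\ge\mathbb P(B>b)\,\mathbb P(Z>x)$. This proves (a).

**Step 5: proof of (b).** For $s\le\theta<\alpha$ and $t\ge1$, we have $u_t(\theta)^k\le u_{kt}(\theta)\le U(\theta)$ for all $k$. So $u_t(\theta)\le1$, and Fatou's lemma extends this to $\theta=\alpha$.

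For $\theta>\alpha$, (11) provides $x$ and $n$ with $\chi:=x^\theta\,\mathbb P(\max_{t\le n}G_t>x)>1$. Restarting as in Step 1 gives $\sum_{t\le kn}u_t(\theta)\ge\chi^k$. Hence $u_t(\theta)$ is unbounded. This proves the first assertion. Note also that $U(\alpha)\ge\mathbb EZ^\alpha=\infty$.

Suppose $m<1$. Then $U(1)<\infty$, so $\alpha>1$. By (2), $c<1$ on $[1,\alpha)$ and $c(\alpha)\ge1$. Each $F_t$ is non-negative and continuous in $\theta$, so Fatou's lemma gives $c(\alpha)=1$. For $\theta>\alpha$ we have $c(\theta)>1$, since $c(\theta)\le1$ would imply $\sup_tu_t(\theta)\le1$ by (2).

If $m\ge1$, then $U(1)=\infty$, so $\alpha\le1$. By (2), $u_t(1)$ is bounded by $1$ when $m=1$ and unbounded when $m>1$. The first assertion now finishes the proof. ∎

## 7. Periodic words

Admissibility is an open condition on words of a given length. By continuity and strict monotonicity of the Perron root, $\rho$ is continuous on admissible words and strictly increasing in each letter for the coordinatewise order. This gives the following test.

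> The model is non-arithmetic if some admissible word has a letter $a$ that is a limit of support points distinct from $a$ and coordinatewise comparable with $a$.

For example, suppose that $\alpha<\infty$, that $A_1>0$ almost surely, and that the support contains such a limit point $a$ with $a_1>0$. Then $\mathbb P(G_n>1)>0$ for some $n$, since otherwise $U(\theta)\le U(s)$ for all $\theta\ge s$. Take a word whose letters have positive first coordinates and with $G^{\mathbf a}(0,n)>1$. Repeating it many times and appending $a$ gives an admissible word, so the test applies.

**Lemma 6.** Let $\mathbf a$ be admissible, let $\rho=\rho(\mathbf a)$, and let $b^0,\dots,b^{n-1}\ge0$. Put
$$M=T(a^{n-1},b^{n-1})\cdots T(a^0,b^0).$$
There are $w\in\mathcal K$ with $w_0>0$, and a functional $\ell(v)=\sum_{i\ge0}\ell_iv_i$ with bounded $\ell_i\ge0$ and $\ell_0>0$, such that
$$\sup_{|v|\le1}|\rho^{-j}M^jv-\ell(v)w|\longrightarrow0.$$

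*Proof.* In this proof, $G$ and $g_t$ refer to the periodic array. Let $z=\rho^{-1/n}$, and let $h>0$ be the right Perron vector of $\hat a(z)$, extended periodically. Then
$$P(x,y)=a(x,y)z^{y-x}h(y)/h(x)$$
is the kernel of an increasing Markov chain on $\mathbb Z$. Its steps have finite mean because $z<1$, and its projection mod $n$ is irreducible. Starting from $x$, it hits $y$ with probability $G(x,y)z^{y-x}h(y)/h(x)$.

The visits to each residue class form a delayed renewal process with finite mean and span $n$. To check the span, take a path that returns to the class through $n\mathbb Z$, and insert a path of length $n$, which exists because $G(0,n)>0$. The discrete renewal theorem [Fe] says that the probabilities of hitting $y+jn$ converge, as $j\to\infty$, to a positive limit independent of $x$. Thus
$$G(x,y)\le Cz^{x-y},\qquad \rho^{-j}G(x,y+jn)\to z^xh(x)\kappa(y),\qquad 0<\kappa(y)\le Cz^{-y}.$$

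Under (A1), $g_t(e_i)=G(i,t)$, and we put $\ell_i=z^ih(i)$. Under (A2), $g_t(e_i)=\sum_{y=1}^ta(-i,y)G(y,t)$ for $t\ge1$, and we put $\ell_i=\sum_{y\ge1}a(-i,y)z^yh(y)$. In both cases $\ell_0=h(0)>0$, $\ell_i\to0$, and
$$g_t(e_i)\le C\ell_iz^{-t}\quad(t\ge1),\qquad \rho^{-j}g_{jn-k}(e_i)\to\ell_i\kappa(-k).$$

Expand $V_t=D^tv+\sum_{l=1}^tD^{t-l}(V_l-DV_{l-1})$ at $t=jn$. By periodicity,
$$M^jv=\sum_{k=0}^{jn-1}g_{jn-k}(v)\,d_k+O(|v|),$$
where the $d_k\in\mathcal K$ are bounded and independent of $j$. Explicitly, under (A1), $d_0=0$ and $d_k=D^{k-1}(b^{-k};a^{-k})$. Under (A2), $d_0=e_0$ and $d_k=e_k+b^{-k}e_*$.

Set $w=\sum_{k\ge0}\kappa(-k)d_k$. Then
$$[\rho^{-j}M^je_i-\ell_iw]\le C\rho^{-js}+C\sum_{k\ge0}\big|1_{\{k<jn\}}\rho^{-j}g_{jn-k}(e_i)-\ell_i\kappa(-k)\big|^s.$$
Each summand tends to zero and is at most $C(\ell_iz^k)^s$. Since $\ell_i\to0$, the right side tends to zero uniformly in $i$. Together with $Me_*=e_*$, this proves the convergence. Finally, $\ell_0w_0=\lim_j\rho^{-j}G(0,jn)>0$. ∎

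Call an admissible word *realizable* if the $b^i$ can be chosen so that each $(a^i,b^i)$ lies in the support of $((A_j),B)$. With this choice,
$$\mathbb P\big(\|T_{jn}\cdots T_1-M^j\|\le\delta\big)>0\qquad\text{for all }j\ge1,\ \delta>0.\tag{12}$$
The projection of the joint support is dense in the support of $(A_j)$. So, in the non-arithmetic case, the values of $\log\rho$ on realizable words already generate a dense subgroup.

## 8. Proof of Theorem 2(c)

We adapt the Choquet–Deny extremal argument behind the renewal theorem [Fe]. The unit sphere of $\mathcal K$ is not compact. We compensate for this by showing that the chain is unlikely to grow much before a fixed fraction of its norm sits in coordinate $0$.

### Localization

Let $\mathcal L=\{v\in\mathcal K:v_0>\varepsilon_0|v|\}$ and $\nu=\inf\{n\ge0:V_n\in\mathcal L\}$. For $n<\nu$ we have $g_n\le\varepsilon_0W_n^{1/s}$. Apply (5) with $\theta=q$ and $\tau=\nu\wedge k$, fix $\varepsilon_0\in(0,1)$ small enough to absorb the last term, and let $k\to\infty$. This gives
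$$\mathbb E_v\sup_{n\le\nu}|V_n|^q\le C|v|^q.\tag{13}$$
Applying (5) with $\tau=1$ and iterating also gives
$$\mathbb E_v|V_n|^q\le C^n|v|^q.\tag{14}$$

### Harmonic functions

Let $\mathcal H$ be the vector space of functions $\Gamma:\mathcal K\to\mathbb R$ with the following properties.

* **(H1)** $|\Gamma(v)|\le C|v|^\alpha$.
* **(H2)** There is a function $\omega$ with $\omega(0+)=0$ such that $|\Gamma(v)-\Gamma(v')|\le\omega(\delta)r^\alpha$ whenever $|v|,|v'|\le r$ and $|v-v'|\le\delta r$.
* **(H3)** $\Gamma(v)=\mathbb E_v\Gamma(V_1)$. Moreover, for some $r_0>0$, $\Gamma(v)=\mathbb E_v\Gamma(V_{\tau_r})$ for all $v$ and all $r\le r_0$.

By (10) and the strong Markov property, (H3) implies
$$\Gamma(v)=\mathbb E_v\Gamma(V_\zeta)\quad\text{for every stopping time }\zeta\le\tau_r,\ r\le r_0.\tag{15}$$
The dilations $\Gamma_\lambda(v)=\lambda^{-\alpha}\Gamma(\lambda v)$ preserve $\mathcal H$, with the same $C$ and $\omega$.

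Fix $\eta>0$ and a non-decreasing Lipschitz function $\varphi$ equal to $0$ on $[0,1]$ and to $1$ on $[1+\eta,\infty)$. Define
$$\Phi(v)=\mathbb E\varphi(Y(v)).$$
We check that $\Phi\in\mathcal H$. Property (H1) follows from (10). Property (H3), with $r_0=1$, follows from the Markov property and the fact that $Y\le r$ on $\{\tau_r=\infty\}$. For (H2), let $v''$ be the coordinatewise absolute value of $v-v'$. Since $Y$ is linear and positive,
$$|\varphi(Y(v))-\varphi(Y(v'))|\le C\sqrt\delta\,1_{\{Y(v)\vee Y(v')>1\}}+1_{\{Y(v'')>\sqrt\delta\}}.$$
So (10) gives (H2) with $\omega(\delta)=C(\delta^{1/2}+\delta^{\alpha/2})$.

The averages $L^{-1}\int_0^L\Phi_{e^{-x}}\,dx$ satisfy (H1)–(H3) with constants independent of $L$. By separability and equicontinuity, they converge pointwise along some sequence $L\to\infty$ to a function $H$. Dominated convergence, using (10) and (14), shows that $H\in\mathcal H$. By construction, $H(\lambda v)=\lambda^\alpha H(v)$. Since $Y(v)\ge v_0X$, part (a) gives
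$$H(v)\ge\gamma v_0^\alpha.\tag{16}$$
In particular, $H(v)$ is comparable to $|v|^\alpha$ on $\mathcal L$.

For $\Gamma\in\mathcal H$, put
$$\Lambda(\Gamma)=\liminf_{v\in\mathcal L,\ |v|\to0}\frac{\Gamma(v)}{H(v)}\in\mathbb R,\qquad R=\Gamma-\Lambda(\Gamma)H\in\mathcal H.$$
Write $R^-$ for the negative part of $R$.

**Lemma 7.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$R^-(v)\le\varepsilon|v|^\alpha+C_\varepsilon|v|^q\qquad\text{for all }v\in\mathcal K.$$

*Proof.* Choose $r\le r_0$ such that $R^-(x)\le\varepsilon|x|^\alpha$ for all $x\in\mathcal L$ with $|x|\le r$. At time $\zeta=\nu\wedge\tau_r$,
$$R^-(V_\zeta)\le\varepsilon|V_\zeta|^\alpha+Cr^{\alpha-q}|V_\zeta|^q.$$
By (15), (13) and Jensen's inequality, $R^-(v)\le C\varepsilon|v|^\alpha+Cr^{\alpha-q}|v|^q$. ∎

**Lemma 8.** Let $M,\rho,w,\ell$ belong to a realizable word, and let $r_k\downarrow0$. There are numbers $t_k$, with $t_k/r_k$ in a compact subset of $(0,\infty)$, such that
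$$\lim_{j\to\infty}\ \limsup_{k\to\infty}\ r_k^{-\alpha}\,|R_{\rho^j}(t_kw)|=0.\tag{17}$$

*Proof.* *Step 1: near-zeros of $R$ at every scale.* We find $K$ and, for large $k$, points $v_k\in\mathcal L$ such that
$$r_k/K\le|v_k|\le Kr_k,\qquad R(v_k)=o(r_k^\alpha).\tag{18}$$
By the definition of $\Lambda$, there are $x_k\in\mathcal L$ with $|x_k|\le r_k$ and $R(x_k)=o(|x_k|^\alpha)$. Drop the index $k$ and put $\pi=(|x|/r)^\alpha$. For $K>1$, let $\zeta$ be the first $n\ge\tau_r$ with $V_n\in\mathcal L$ or $|V_n|>Kr$. By (10), (13) and the strong Markov property,
$$\mathbb P_x(\zeta<\infty)\le C\pi,\qquad \mathbb E_x|V_\zeta|^q\le C\pi r^q,$$
with $C$ independent of $K$. Hölder's inequality then gives $\mathbb E_x|V_\zeta|^\alpha\le C\pi r^\alpha$.

Since $\zeta\le\tau_{Kr}$, identity (15) applies for large $k$. In particular,
$$\mathbb E_xH(V_\zeta)=H(x)\ge\gamma\pi r^\alpha.$$
The events $\{|V_\zeta|<r/K\}$ and $\{|V_\zeta|>Kr\}$ contribute at most $C(K^{-\alpha}+K^{\alpha-q})\pi r^\alpha$ to this expectation. Fix $K$ large. Then the event $\{r/K\le|V_\zeta|\le Kr\}$ has probability at least $\gamma'\pi$ for some $\gamma'>0$, and on this event $V_\zeta\in\mathcal L$.

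On the other hand, (15), Lemma 7 and the moment bounds above give
$$\mathbb E_x|R(V_\zeta)|=R(x)+2\,\mathbb E_xR^-(V_\zeta)=o(\pi r^\alpha).$$
So some value of $V_\zeta$ on that event satisfies (18).

*Step 2: propagation along the word.* Fix $j$ and let $\Pi=T_{jn}\cdots T_1$. By (H3), Lemma 7, (14) and (18),
$$\mathbb E|R(\Pi v_k)|=R(v_k)+2\,\mathbb ER^-(\Pi v_k)=o(r_k^\alpha).$$
On the event in (12), with $\delta\le1$, property (H2) gives
$$|R(M^jv_k)|\le|R(\Pi v_k)|+C_j\,\omega(\delta)\,r_k^\alpha.$$
This event has positive probability and does not depend on $k$. Letting $k\to\infty$ and then $\delta\to0$, we get $R(M^jv_k)=o(r_k^\alpha)$. Equivalently, $R_{\rho^j}(\rho^{-j}M^jv_k)=o(r_k^\alpha)$.

Put $t_k=\ell(v_k)$. This is comparable to $r_k$ because $v_k\in\mathcal L$ and $\ell_0>0$. By Lemma 6, $|\rho^{-j}M^jv_k-t_kw|\le\varepsilon_jr_k$ with $\varepsilon_j\to0$. All the functions $R_{\rho^j}$ satisfy (H2) with the same $\omega$, so (17) follows. ∎

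### Conclusion

*Step 1: $\Phi$ is asymptotically homogeneous.* Take a realizable word and apply Lemma 8 to $\Gamma=\pm(\Phi_\rho-\Phi)$. Telescoping gives
$$\frac1J\sum_{j=0}^{J-1}R_{\rho^j}(t_kw)=\pm\frac{(\Phi_{\rho^J}-\Phi)(t_kw)}J-\Lambda(\Gamma)\,t_k^\alpha H(w).$$
Divide by $r_k^\alpha$, let $k\to\infty$, and then let $J\to\infty$. The left side vanishes by (17), and the first term on the right vanishes by (H1). Since $H(w)>0$ by (16), we get $\Lambda(\Gamma)=0$ for both signs. Lemma 7 now shows that
$$\Phi_\lambda(v)-\Phi(v)=o(|v|^\alpha)\qquad\text{as }|v|\to0\tag{19}$$
holds for $\lambda=\rho$.

The numbers $\lambda$ satisfying (19) form a multiplicative group. By (H1) and (H2), the functions $\lambda\mapsto\Phi_\lambda(v)/|v|^\alpha$, $v\ne0$, are equicontinuous, so this group is closed. By non-arithmeticity, (19) holds for every $\lambda>0$. By equicontinuity it holds locally uniformly in $\lambda$.

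*Step 2: the upper and lower limits agree.* Fix a realizable word and a sequence $r_k\downarrow0$, and apply Lemma 8 to $\Gamma=\pm\Phi$. By (19) and the homogeneity of $H$, for fixed $j$,
$$R_{\rho^j}(t_kw)=(t_k/r_k)^\alpha R(r_kw)+o(r_k^\alpha).$$
Hence (17) gives $R(r_kw)=o(r_k^\alpha)$. The ratio $\Phi(r_kw)/H(r_kw)$ therefore converges both to $\Lambda(\Phi)$ and to $-\Lambda(-\Phi)$, so these numbers are equal. Lemma 7, applied with both signs, yields
$$\Phi(v)=\Lambda(\Phi)H(v)+o(|v|^\alpha).$$

*Step 3: removing the smoothing.* For every $v\in\mathcal K$, the quantity $x^\alpha\Phi(v/x)$ converges as $x\to\infty$. Since
$$\mathbb P(Y(v)>(1+\eta)x)\le\Phi(v/x)\le\mathbb P(Y(v)>x),$$
we obtain
$$\limsup_{x\to\infty}x^\alpha\mathbb P(Y(v)>x)\le(1+\eta)^\alpha\liminf_{x\to\infty}x^\alpha\mathbb P(Y(v)>x).$$
As $\eta>0$ was arbitrary, the limit exists. It is finite by (10), and positive for $v=e_0$ by part (a). Under (A1), $Y(v)\ge v_iX_{-i}$, so it is positive whenever some $v_i>0$. ∎

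## 9. Proof of Corollary 3

The process $\sigma_t^2$ satisfies (A2) with $A_j=a_j\xi$ and $B=b$. The process $\xi_t\sigma_t^2$ satisfies (A1) with $A_j=a_j\xi$ and $B=b\xi$. Reflecting $[0,t]$ shows that $G_t$ has the same law in both models, so they have the same $U$ and $\alpha$. The first hypothesis gives $U(s)<\infty$.

After rescaling time, we may assume $\gcd\{j:a_j>0\}=1$. Choose $x$ in the support of $\xi$ with $x\sum_ja_j>1$, and let $x_0>0$ be an accumulation point of the support. For the constant array with letter $xa$, exponential tilting and the renewal theorem give $G(0,n)\to\infty$. Replacing one letter by $x_0a$ multiplies $G(0,n)$ by at least $\min(1,x_0/x)$. The gcd condition gives irreducibility. So the word $(xa,\dots,xa,x_0a)$ is admissible when its length $n$ is large, and the test of Section 7 shows that the model is non-arithmetic.

This word also shows that $\mathbb P(G_n>1)>0$. For all large $\theta$ we then have $u_n(\theta)>1$, hence $U(\theta)=\infty$. Thus $\alpha<\infty$. Finally, $\mathbb E\xi^q<\infty$ implies (M$_q$) in both models, and Theorem 2 applies. ∎

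## References

[BDM] D. Buraczewski, E. Damek, T. Mikosch, *Stochastic Models with Power-Law Tails*, Springer, 2016.

[Bu] D. L. Burkholder, Martingale transforms, *Ann. Math. Statist.* 37 (1966).

[Ch] S. Chen, Proof of a conjecture concerning the Hadamard powers of inverse M-matrices, *Linear Algebra Appl.* 422 (2007).

[DGLT] B. Derrida, G. Giacomin, H. Lacoin, F. L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, *Comm. Math. Phys.* 287 (2009).

[DMS] C. Dellacherie, S. Martínez, J. San Martín, Hadamard functions of inverse M-matrices, *SIAM J. Matrix Anal. Appl.* 31 (2009).

[DRS] R. Douc, F. Roueff, P. Soulier, On the existence of some ARCH(∞) processes, *Stochastic Process. Appl.* 118 (2008).

[DW] P. Doukhan, O. Wintenberger, Weakly dependent chains with infinite memory, *Stochastic Process. Appl.* 118 (2008).

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, Ch. XIII, and Vol. II, Ch. XI, Wiley.

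[GS] L. Giraitis, D. Surgailis, ARCH-type bilinear models with double long memory, *Stochastic Process. Appl.* 100 (2002).

[HS] H. Hult, G. Samorodnitsky, Tail probabilities for infinite series of regularly varying random vectors, *Bernoulli* 14 (2008).

[JL] S. Junk, H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase, arXiv:2405.04335.

[Ke] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973).

[Ki] J. F. C. Kingman, Powers of renewal sequences, *Bull. London Math. Soc.* 28 (1996).

[MW] P. Maillard, O. Wintenberger, Moment conditions for random coefficient AR(∞) under non-negativity assumptions, arXiv:2207.07069.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970, Ch. IV.
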